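\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\def\Z{{\mathbb Z}_p}
\def\Q{{\mathbb Q}_p}
\def\G{{\rm GL}_2(\Q)}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\NN{{\mathcal N}}
\def\MM{{\mathcal M}}
\def\HH{{\mathcal H}}
\def\CC{{\mathcal C}}
\def\mm{{\mathfrak m}}
\def\val{{\rm val}}
\def\res{{\rm res}}
\def\dcris{D_{\rm cris}}
\def\one{{\mathbf 1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definit}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Berger--Breuil isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

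\section{Aim and contents of the paper}

\subsection{Aim of the paper}
In their Hangzhou course of 2004, Berger and Breuil attached a $p$-adic Banach representation $\Pi(V)$ of $\G$ to a two-dimensional crystalline representation $V$ of ${\rm Gal}(\overline{\mathbb Q}_p/\Q)$. For irreducible $V$, it is a quotient $B(\alpha)/L(\alpha)$ of a space of functions of class $\CC^r$ (see \S\ref{defpi}), and the definition gives no reason why it should not vanish. Their main theorem \cite[Th.~8.1.1]{BB1}, which followed a result of Colmez in the semi-stable case, computes its dual from the $(\varphi,\Gamma)$-module $D(V)$. Our purpose is to give a short and mostly algebraic proof of that theorem.

\begin{thm}\label{main}
Let $V$ be absolutely irreducible, crystalline and of dimension $2$, with Hodge--Tate weights $0$ and $k-1$, where $k\geq 2$. There is a linear isomorphism
$$\big(\varprojlim_{\psi}D(V)\big)^{\rm b}\simeq \Pi(V)^*$$
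which is a homeomorphism for the weak topologies. Under it, $\mat100p$ acts as $\psi$, the matrix $\mat100d$ acts as $\gamma_d^{-1}\in\Gamma$ for $d\in\Z^\times$, and $\mat1b01$ acts as $(1+X)^b$ for $b\in\Z$.
\end{thm}

We also prove the consequences for which the theorem was designed.

\begin{cor}\label{maincor}
The representation $\Pi(V)$ is non zero, unitary and admissible. It is topologically irreducible, even for the upper triangular subgroup.
\end{cor}

Let $\alpha^{-1},\beta^{-1}$ be the eigenvalues of $\varphi$ on $\dcris(V)$. In \cite{BB1} it is assumed that $\alpha\neq\beta$ and $\alpha\neq p\beta$. We need neither assumption, and $p$ is arbitrary. The case $\alpha=\beta$ was left open in the published version \cite{BB2}. Pa\v{s}k\={u}nas \cite{Pa} treated the corresponding completion for $p>2$ by approximation from the case $\alpha\neq\beta$.

\subsection{Why discs?}
The proof in \cite{BB1} and \cite{BB2} embeds the Wach module of $V$ into a module of analytic functions on the open unit disc, and describes the image by growth conditions and by congruences at all $p$-power roots of unity. The two eigenvectors of $\varphi$ then yield two tempered distributions. A Fourier computation matches the congruences with the intertwining operator between two principal series, and further estimates extend both distributions to ${\mathbb P}^1(\Q)$. Colmez's treatment of trianguline representations \cite{Co4} also goes through tempered distributions, and his general construction \cite{Co5} takes these cases as its starting point.

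We proceed differently. An element of $(\varprojlim_\psi D(V))^{\rm b}$ can be cut into pieces indexed by the discs of $\Q$. We keep each piece only modulo $X^{k-1}$. The result is a finitely additive measure on $\Q$ with values in a space of dimension $2(k-1)$, and the theorem comes from three observations.

\begin{enumerate}
\item No information is lost. The measures that occur are characterized by an integrality condition and by one linear condition at each disc. This is a contraction argument (Prop.~\ref{glue}).
\item By the Cayley--Hamilton theorem, the linear conditions are the defining relations of the locally algebraic principal series $\pi\subset B(\alpha)$ (Prop.~\ref{dualpi}).
\item The integrality condition singles out $\Pi(V)^*$ inside the dual of $\pi$. This amounts to summing a geometric series (Prop.~\ref{dualPi}).
\end{enumerate}

There is thus no second principal series, no intertwining operator, no Fourier transform and no growth estimate on the Galois side. The corollary needs no Iwasawa cohomology.

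Several ideas are borrowed. The cutting into pieces is Colmez's restriction to open subsets of $\Q$ \cite{Co3}. Functions on discs, or on the tree, have long served to study lattices: see Teitelbaum \cite{Te}, and Breuil \cite{Br} and Vign\'eras \cite{Vig} for principal series of small weight; see also \cite{AKS} for an approach by Kirillov models. The contraction argument is akin to the way Sprung \cite{Sp} obtains bounded power series from a three-term recursion, a phenomenon related to Wach modules in \cite{LLZ}. Prop.~\ref{dualPi} is a form of \cite[Th.~7.2.2]{BB1}, with a shorter proof. The admissibility argument and the first step of the irreducibility argument follow \cite[\S\S8.1, 9.3]{BB1}. To our knowledge, what is new is the description of the Wach module in Prop.~\ref{local} and~\ref{glue}, and its direct comparison with $\pi$.

\subsection{Notations and contents}\label{nota}
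The coefficient field $E$ is finite over $\Q$, has ring of integers $\OO$ and contains $\alpha$ and $\beta$. For an $\OO$-module $Y$ we write $Y_E=Y[1/p]$. We normalize $\val(p)=1$ and $|p|=p^{-1}$, and the cyclotomic character has Hodge--Tate weight $1$. We order $\alpha,\beta$ so that $\val(\beta)\leq\val(\alpha)$, and put
$$h=k-1,\quad r=\val(\alpha),\quad \kappa=p\alpha/\beta\neq1,\quad D=\dcris(V),\quad \Delta={\rm Fil}^0D.$$
Since $D$ is weakly admissible and $V$ is irreducible, $\val(\alpha)$ and $\val(\beta)$ are positive with sum $h$, and $\Delta$ is a line with $\varphi(\Delta)\neq\Delta$.

Let $G=\G$ and $K={\rm GL}_2(\Z)$. Let $P$ be the group of matrices $\mat1b0d$ in $G$. The group $G$ acts on ${\mathbb P}^1(\Q)$ by homographies, so that $\mat1b0d z=(z+b)/d$. A \emph{disc} is a set $U=a+p^n\Z$ with $a\in\Q$ and $n\in\mathbb Z$. Its \emph{level} is $n$, and its \emph{children} $U_0,\dots,U_{p-1}$ are the discs of level $n+1$ that it contains. The group $P$ is transitive on discs, and the stabilizer of $\Z$ is $P\cap K$. The elements
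$$g_i=\mat1{-i}0p\qquad(0\leq i\leq p-1)$$
satisfy $g_i^{-1}\Z=i+p\Z$.

Fix a Galois stable lattice $T\subset V$. Each side of Th.~\ref{main} is obtained by inverting $p$ in a compact $\OO$-module. On the left it is $(\varprojlim_\psi D(T))^{\rm b}$, with the product of the weak topologies. On the right it is the unit ball, with the topology of pointwise convergence. As in \cite{BB1} and \cite{ST}, the weak topologies are the resulting inductive limit topologies.

Apart from basic functional analysis, we quote three results, all earlier than \cite{BB1}, all used there, and none involving $G$. They are Fontaine's equivalence between Galois representations and \'etale $(\varphi,\Gamma)$-modules \cite{Fo}, the existence of Wach modules (Th.~\ref{wach}), and the theorem of Amice--V\'elu and Vishik (Th.~\ref{av}). The last one serves only to unwind the definition of $B(\alpha)$.

Section \ref{galois} treats the Galois side and Section \ref{banach} the Banach side. They are independent, and Section \ref{compare} compares them.

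\section{Wach modules and measures on $\Q$}\label{galois}

In this section we identify $(\varprojlim_\psi D(V))^{\rm b}$ with a space of measures.

\subsection{The Wach module}
Let $\Lambda=\OO[[X]]$, with maximal ideal $\mm$. Let $\OO_\EE$ be the $p$-adic completion of $\Lambda[1/X]$, and $\EE=\OO_\EE[1/p]$. We have $\varphi(X)=(1+X)^p-1=qX$ and $\gamma_d(X)=(1+X)^d-1$. Every $x$ in $\Lambda$, $D(T)$ or $D(V)$ has a unique expansion
\begin{equation}\label{expand}
x=\sum_{i=0}^{p-1}(1+X)^i\varphi(\psi_ix)
\end{equation}
with the $\psi_ix$ in the same module. Here $\psi_0=\psi$ and $\psi_ix=\psi((1+X)^{-i}x)$. If $Y\subset D(V)$ is a $\Lambda$-submodule, the $\Lambda$-span $\varphi^*Y$ of $\varphi(Y)$ is therefore the set of $x$ with $\psi_ix\in Y$ for all $i$.

\begin{thm}[Wach, Colmez, Berger]\label{wach}
There is a free $\Lambda$-submodule $N\subset D(T)$ of rank $2$, with $D(T)=\OO_\EE\otimes_\Lambda N$, such that:
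\begin{enumerate}
\item $\Gamma$ preserves $N$ and acts trivially on $N/XN$;
\item $q^h\varphi^*N\subset N\subset\varphi^*N$;
\item $N_E/XN_E=N_E[1/q]/XN_E[1/q]$ is isomorphic to $D$, compatibly with $\varphi$, and in such a way that $F=\{y\in N_E\mid\varphi(y)\in N_E\}$ maps onto $\Delta$.
\end{enumerate}
\end{thm}

This is \cite[\S II.1 and \S III.4]{Be}, which builds on \cite{Wa} and \cite{Co1}, applied to $V(-h)$ and twisted back. Assertion (3) is part of \cite[Th.~III.4.4]{Be}.

It follows that $N=N_E\cap D(T)$, that $N$ is $p$-adically closed in $D(T)$, and that $\psi_i(N)\subset N$. By (2), the modules
$$N^{(n)}=(\varphi^*)^nN\qquad\text{and}\qquad M^{(n)}=(\varphi^*)^n(X^hN)$$
respectively increase and decrease with $n$.

\begin{lem}\label{nilp}
We have $N\subset\mm^nN^{(2n)}$ and $M^{(2n)}\subset\mm^nN$ for all $n\geq0$. Moreover $\dim_E(\varphi^*N_E/N_E)=(p-1)h$.
\end{lem}

\begin{proof}
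Let $\mathbf e$ be a basis of $N$. Write $\mathbf e=\varphi(\mathbf e)Q$, so that $\varphi(X^h\mathbf e)=X^h\mathbf e\,Q'$ with $Q'=q^hQ^{-1}$. Both matrices have entries in $\Lambda$. The eigenvalues of $Q(0)$ are $\alpha,\beta$ and those of $Q'(0)$ are $p^h/\alpha,p^h/\beta$. All four have positive valuation, so $\varphi(Q)Q$ and $Q'\varphi(Q')$ vanish modulo $\mm$. This says that $N\subset\mm N^{(2)}$ and $M^{(2)}\subset\mm M^{(0)}$. As $\varphi(\mm)\subset\mm$, we can iterate.

Next, $\det Q$ divides $q^{2h}$. So it is a unit times a distinguished polynomial whose roots have valuation $1/(p-1)$. Since $\val(\det Q(0))=h$, the degree of this polynomial is $(p-1)h$.
\end{proof}

\subsection{Bounded sequences}
A subset of $D(T)$ is bounded for the weak topology if, for every $s$, it lies in $X^{-l}N+p^sD(T)$ for some $l$. The bounded subsets of $D(V)$ are the scalar multiples of these. The space $(\varprojlim_\psi D(V))^{\rm b}$ consists of the bounded sequences $(x_n)_{n\geq0}$ with $\psi(x_{n+1})=x_n$. Put $\NN=\varprojlim_\psi N$. It is compact, because the weak topology of $N$ is the $\mm$-adic one.

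\begin{lem}\label{bounded}
We have $(\varprojlim_\psi D(T))^{\rm b}=\NN$, hence $(\varprojlim_\psi D(V))^{\rm b}=\NN_E$.
\end{lem}

\begin{proof}
Suppose that all the $x_n$ lie in $X^{-l}N+p^sD(T)$, and choose $j$ with $\mm^j\subset(X^l,p^s)$. By Lem.~\ref{nilp} they lie in $N^{(2j)}+p^sD(T)$. Then $x_n=\psi^{2j}(x_{n+2j})\in N+p^sD(T)$. Since $s$ is arbitrary, $x_n\in N$. The other inclusion is clear.
\end{proof}

The operators $\psi$ and $\gamma_d$ act termwise on $\NN$, and $f\in\Lambda$ acts by $(x_n)\mapsto(\varphi^n(f)x_n)$. The three rules of Th.~\ref{main} then define an action of $P$ on $\NN$. Explicitly, if $g=\mat1b0{p^jd}$ with $d\in\Z^\times$, then
$$(gx)_n=\gamma_d^{-1}\big((1+X)^{p^{n-j}b}x_{n-j}\big)\qquad\text{for }n\gg0.$$
In particular $(g_ix)_0=\psi_ix_0$ and $(g_0^{-n}x)_0=x_n$.

\subsection{The Wach module modulo $X^h$}
Let $S=\Lambda_E/X^h=E[t]/t^h$, where $1+X=e^t$, and let $A=N/X^hN$. It is a lattice in the $E$-vector space $A_E$ of dimension $2h$. As $q$ is invertible in $S$, every $x\in N_E[1/q]$ has an image $\bar x\in A_E$, and $\varphi$ acts on $A_E$.

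The group $\Gamma$ acts on the quotients $t^jA_E/t^{j+1}A_E$, for $0\leq j<h$, by the distinct characters $\gamma_d\mapsto d^j$. Hence $A_E$ is the direct sum of the eigenspaces $t^jA_E^\Gamma$, and $A_E^\Gamma$ maps isomorphically to $N_E/XN_E=D$. Thus $A_E=S\otimes_ED$, with
$$\varphi(s(t)\otimes\delta)=s(pt)\otimes\varphi(\delta),\qquad\gamma_d(s(t)\otimes\delta)=s(dt)\otimes\delta.$$
The $\Lambda_E$-module $F$ of Th.~\ref{wach} contains $X^hN_E$ and is stable under $\Gamma$. Its image $\bar F\subset A_E$ is thus a sum of eigenspaces, and projects onto $\Delta$. Therefore
\begin{equation}\label{Fbar}
S\otimes\Delta\subset\bar F .
\end{equation}

For $x\in\varphi^*N_E$ and $0\leq i\leq p-1$, put
$$\res_i(x)=e^{it}\varphi(\overline{\psi_ix})\in A_E.$$
By (\ref{expand}) we have $\bar x=\sum_i\res_i(x)$, and the map $\res=(\res_i)_i:\varphi^*N_E\to A_E^p$ is surjective with kernel $\varphi^*(X^hN_E)=q^hX^h\varphi^*N_E$. The next result is the only place where the Hodge filtration is compared with $N$.

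\begin{prop}\label{local}
An element $x\in\varphi^*N_E$ lies in $N_E$ if and only if the $\res_i(x)$ are all congruent modulo $S\otimes\varphi(\Delta)$.
\end{prop}

\begin{proof}
The congruences define a subspace of codimension $(p-1)h$ in $\varphi^*N_E$. By Lem.~\ref{nilp}, it suffices to show that this subspace is contained in $N_E$. As $\res$ is surjective, there are two cases to consider.

Suppose that every $\res_i(x)$ lies in $S\otimes\varphi(\Delta)$. Then every $\psi_ix$ lies in $F$ by (\ref{Fbar}), and $x\in\varphi^*F\subset N_E$.

Suppose that the $\res_i(x)$ are all equal. For any $y$ we have $\res_i((1+X)y)=e^t\res_{i-1}(y)$, with indices modulo $p$. Hence $\res(X^hx)=(e^t-1)^h\res(x)=0$. So $X^hx\in q^hX^h\varphi^*N_E$, and $x\in q^h\varphi^*N_E\subset N_E$.
\end{proof}

\subsection{Harmonic measures}
Let $P$ act on $A_E$ by
$$\mat1b0d(s(t)\otimes\delta)=e^{bt/d}s(t/d)\otimes\varphi^{-\val(d)}(\delta).$$
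Then $g_i^{-1}$ acts as $e^{it}\varphi$, and the map $\NN\to A$, $x\mapsto\overline{x_0}$ commutes with $P\cap K$.

\begin{definit}
A \emph{harmonic measure} is a function $m$ from the set of discs to $A_E$ such that, for every $n$ and every disc $U$ of level $n$:
\begin{itemize}
\item[(H1)] $m(U)=\sum_im(U_i)$;
\item[(H2)] the $m(U_i)$ are all congruent modulo $S\otimes\varphi^{n+1}(\Delta)$.
\end{itemize}
The group $P$ acts on the space $\HH$ of harmonic measures by $(gm)(U)=g\cdot m(g^{-1}U)$. We let $\HH^0$ be the set of $m\in\HH$ such that $(gm)(\Z)\in A$ for all $g\in P$.
\end{definit}

For $x\in\NN$, define a function $m_x$ on discs by
$$m_x(g^{-1}\Z)=g^{-1}\cdot\overline{(gx)_0}\qquad(g\in P).$$
It is well defined, and $m_{gx}=gm_x$. We have $m_x(\Z)=\overline{x_0}$ and $m_x(i+p\Z)=\res_i(x_0)$. So (H1) and (H2) hold at $U=\Z$ by Prop.~\ref{local}, and at every disc by equivariance. Thus $m_x\in\HH^0$.

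\begin{prop}\label{glue}
The map $x\mapsto m_x$ is a bijection from $\NN$ to $\HH^0$. Moreover, $x_0=0$ if and only if $m_x$ vanishes on all discs contained in $\Z$.
\end{prop}

\begin{proof}
The discs of level $s$ in $\Z$ are the $g^{-1}\Z$ with $g=g_{i_s}\cdots g_{i_1}$, and for such $g$ we have $(gx)_0=\psi_{i_s}\cdots\psi_{i_1}x_0$. So $m_x$ vanishes on all of them if and only if $x_0\in M^{(s)}$. As $\bigcap_sM^{(s)}=0$ by Lem.~\ref{nilp}, this proves the second assertion. Applied to the $g_0^{-n}x$, it gives the injectivity.

Call \emph{lifting} any map of sets $\xi:\HH^0\to N$ such that $\overline{\xi(m)}=m(\Z)$ for all $m$. Given a lifting $\xi$, put
$$(\Theta\xi)(m)=\sum_{i=0}^{p-1}(1+X)^i\varphi\big(\xi(g_im)\big)\in\varphi^*N.$$
This element $y$ satisfies $\res_i(y)=g_i^{-1}\cdot(g_im)(\Z)=m(i+p\Z)$. By (H2) and Prop.~\ref{local}, $y\in N_E\cap D(T)=N$. By (H1), $\bar y=m(\Z)$. So $\Theta\xi$ is again a lifting.

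Any two liftings are congruent modulo $M^{(0)}$. If two liftings are congruent modulo $M^{(n)}$, their images under $\Theta$ are congruent modulo $M^{(n+1)}$. By Lem.~\ref{nilp}, the iterates of $\Theta$ on any lifting converge $\mm$-adically to a lifting $\xi$ with $\Theta\xi=\xi$. This equation means that
$$\psi_i\,\xi(m)=\xi(g_im)\qquad\text{for all $i$ and $m$.}$$
Given $m\in\HH^0$, the sequence $x=(\xi(g_0^{-n}m))_n$ therefore belongs to $\NN$. Every disc is of the form $g^{-1}\Z$ with $g=g_{i_s}\cdots g_{i_1}g_0^{-n}$. For such $g$ we get $(gx)_0=\xi(gm)$, whose image in $A$ is $(gm)(\Z)$. Hence $m_x=m$.
\end{proof}

\section{The Banach space $\Pi(V)$}\label{banach}

We recall the definition of $\Pi(V)$ from \cite[\S7]{BB1}, and describe its dual by a boundedness condition.

\subsection{Definition of $\Pi(V)$}\label{defpi}
Let $\CC^r$ be the space of functions $\sum_na_n\binom zn$ on $\Z$ with $n^r|a_n|\to0$, normed by $\sup_n(n+1)^r|a_n|$. Put $\chi(z)=\kappa^{\val(z)}$. The space $B(\alpha)$ consists of the functions $f:\Q\to E$ such that
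$$f_1(z)=f(pz)\qquad\text{and}\qquad f_2(z)=\chi(z)z^{k-2}f(1/z)$$
define elements of $\CC^r$ (the second one after extension to $z=0$). It is a Banach space, isomorphic to $\CC^r\oplus\CC^r$ through $f\mapsto(f_1,f_2)$, on which $G$ acts continuously by
\begin{equation}\label{action}
\big(\mat abcd f\big)(z)=\alpha^{-\val(ad-bc)}\chi(a-cz)(a-cz)^{k-2}f\Big(\frac{dz-b}{a-cz}\Big).
\end{equation}
The centre acts by a character with values in $\OO^\times$. The subspace $L(\alpha)$ is the closed span of the functions
\begin{equation}\label{genL}
z^j\quad\text{and}\quad\chi(z-a)(z-a)^{k-2-j}\qquad(a\in\Q,\ 0\leq j<r),
\end{equation}
and $\Pi(V)=B(\alpha)/L(\alpha)$. The action on a dual is $(g\mu)(f)=\mu(g^{-1}f)$.

Let $\pi\subset B(\alpha)$ be the $G$-stable subspace where $f_1$ and $f_2$ are locally polynomial of degree $<h$, and let $\pi^*$ be its algebraic dual. Multiplication of functions identifies $\pi$ with ${\rm Pol}\otimes\pi^{\rm sm}$. Here ${\rm Pol}$ is the space of polynomials of degree $<h$, and $\pi^{\rm sm}$ is the space of locally constant functions on $\Q$ that are proportional to $\chi$ near $\infty$.

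We use the following classical result (\cite{AV}, \cite{Vis}; see \cite[Th.~II.3.2]{Co2} for this form). It applies because $r<h$.

\begin{thm}[Amice--V\'elu, Vishik]\label{av}
The locally polynomial functions of degree $<h$ are dense in $\CC^r$. A linear form $\mu$ on them is continuous for the norm of $\CC^r$ if and only if
$$\sup_{a\in\Z,\ n\geq0,\ 0\leq j<h}p^{n(j-r)}\big|\mu\big((z-a)^j\one_{a+p^n\Z}\big)\big|$$
is finite, and this supremum is equivalent to the dual norm.
\end{thm}

\subsection{The dual of $\Pi(V)$}
A \emph{ball} is a disc $U$ or the complement $U^c$ of a disc in ${\mathbb P}^1(\Q)$; balls correspond to the oriented edges of the tree of $G$. The group $G$ is transitive on balls. The stabilizer of $\Z$ is $\Q^\times K_0$, where $K_0\subset K$ is the subgroup of matrices that are upper triangular modulo $p$. A ball is \emph{small} if it lies in one of the $p+1$ residue classes of ${\mathbb P}^1(\Q)$. The small balls are the $K$-translates of the $p^n\Z$ for $n\geq1$, and the others are the $K$-translates of the $p^{-n}\Z$ for $n\geq0$. We put $w=\mat0110$ and $\tau=g_0^{-1}$, so that $wz=1/z$ and $\tau z=pz$.

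By (\ref{action}), the $\OO$-span $W$ of the $z^j\one_{\Z}$, for $0\leq j<h$, is stable under $\Q^\times K_0$. We may therefore set $W_U=gW$ for any ball $U=g\Z$. If $U=a+p^n\Z$, then $W_U$ has the basis
$$\alpha^np^{-nj}(z-a)^j\one_U\qquad(0\leq j<h),$$
and $W_{U^c}$ is a lattice in ${\rm Pol}\cdot\chi(z-a)\one_{U^c}$. Note that
\begin{equation}\label{child}
\alpha z^j\one_{i+p\Z}\in W_{i+p\Z}\qquad(i\in\Z,\ 0\leq j<h).
\end{equation}
For $\mu\in\pi^*$, let $|\mu|_U$ be the maximum of $|\mu|$ on $W_U$, and put
$$\|\mu\|_K=\sup_{U\text{ small}}|\mu|_U,\qquad\|\mu\|_G=\sup_{U\text{ any ball}}|\mu|_U.$$
These quantities may be infinite. They are invariant under $K$ and under $G$ respectively.

\begin{lem}\label{dualB}
The space $\pi$ is dense in $B(\alpha)$. The dual $B(\alpha)^*$ is the set of $\mu\in\pi^*$ with $\|\mu\|_K<\infty$, and $\|\cdot\|_K$ is equivalent to the dual norm.
\end{lem}

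\begin{proof}
Extending functions on $\Z$ by zero, we have $f=\alpha^{-1}\tau f_1+(-1)^kwf_2$. The supremum in Th.~\ref{av} is that of $|\mu|_U$ over the discs $U\subset\Z$. So $\pi$ is dense, and the dual norm of $B(\alpha)$ is equivalent to the supremum of $|\mu|_U$ over the balls contained in $\tau\Z$ or in $w\Z$. These are the small balls together with $w\Z$ itself, which can be omitted by (\ref{child}).
\end{proof}

\begin{prop}\label{dualPi}
The dual $\Pi(V)^*$ is the set of $\mu\in\pi^*$ with $\|\mu\|_G<\infty$, and $\|\cdot\|_G$ is equivalent to the dual norm.
\end{prop}

\begin{proof}
Fix $j$ with $0\leq j<h$ and put $\rho=p^j/\alpha$. For $n\geq0$ and $l\geq1$, let
$$f_{j,n}=\tau^{-n}(z^j\one_{\Z})=\rho^nz^j\one_{p^{-n}\Z},\qquad\eta_l=\tau^{-l}(z^j\one_{\Z^\times})=\rho^lz^j\one_{p^{-l}\Z^\times}.$$
By (\ref{child}), $\alpha\eta_l$ lies in the sum of the $W_U$ for $U=p^{-l}(i+p\Z)$ with $1\leq i\leq p-1$. These balls are small, so the $\eta_l$ are bounded in $B(\alpha)$ by Lem.~\ref{dualB}. Now
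$$f_{j,n}=\rho^nz^j\one_{\Z}+\sum_{l=1}^n\rho^{n-l}\eta_l.$$
If $j\geq r$, then $|\rho|\leq1$ and the $f_{j,n}$ are bounded in $B(\alpha)$. If $j<r$, then $|\rho|>1$ and $z^j\one_{\Z}+\sum_{l\geq1}\rho^{-l}\eta_l$ converges in $B(\alpha)$. Evaluation at points shows that the sum is $z^j$. In that case the differences $f_{j,n}-\rho^nz^j=-\sum_{l>n}\rho^{n-l}\eta_l$ are bounded in $B(\alpha)$.

Since $\|\cdot\|_K$ is $K$-invariant, there is a constant $C\geq1$ such that, for all $\mu\in B(\alpha)^*$, $g\in K$ and $n\geq0$,
\begin{align*}
|\mu(gf_{j,n})|&\leq C\|\mu\|_K&&\text{if }j\geq r,\\
|\mu(gf_{j,n})-(p^j/\alpha)^n\mu(gz^j)|&\leq C\|\mu\|_K&&\text{if }j<r.
\end{align*}
The $gf_{j,n}$ are bases of the $W_U$ for the balls $U$ that are not small. So $\|\mu\|_G$ is finite if and only if $\mu\in B(\alpha)^*$ and $\mu(gz^j)=0$ for all $g\in K$ and $j<r$. In that case $\|\mu\|_K\leq\|\mu\|_G\leq C\|\mu\|_K$.

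Finally, the span of the $z^j$ for $j<r$ is stable under the upper triangular matrices. By the Iwasawa decomposition, its $K$-translates and its $G$-translates span the same space. By the Bruhat decomposition, that space is spanned by the $z^j$ and the $\mat1a01wz^j$, which are the functions (\ref{genL}) up to sign.
\end{proof}

\section{Representations of $\G$ and $(\varphi,\Gamma)$-modules}\label{compare}

It remains to see that harmonic measures are linear forms on $\pi$. The theorem and its corollary then follow.

\subsection{The isomorphism}
For a disc $U=a+p^n\Z$, let $\phi_U\in\pi^{\rm sm}$ be the function equal to $1$ on $U$ and to $\kappa^{-n}\chi(z-a)$ outside $U$. One checks directly that
$$\one_U=\sum_i\one_{U_i},\qquad\phi_U=\kappa\phi_{U_i}+(1-\kappa)\one_{U_i}\quad\text{for each }i.$$
So, given a linear map $\nu:\pi^{\rm sm}\to S$, the functions $I(U)=\nu(\one_U)$ and $J(U)=\nu(\phi_U)$ satisfy
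\begin{equation}\label{rel}
I(U)=\sum_iI(U_i),\qquad J(U)=\kappa J(U_i)+(1-\kappa)I(U_i)\quad\text{for each }i.
\end{equation}
Conversely, every solution $(I,J)$ of (\ref{rel}) comes from a unique $\nu$. Indeed, $\pi^{\rm sm}$ is the direct sum of the compactly supported functions and of $E\phi_{\Z}$. The first relation says that $I$ defines $\nu$ on the first summand, and we set $\nu(\phi_{\Z})=J(\Z)$. The second relation determines $J$ from $I$ and $J(\Z)$, so $J(U)=\nu(\phi_U)$ for all $U$.

Since $\pi={\rm Pol}\otimes\pi^{\rm sm}$, linear maps $\nu:\pi^{\rm sm}\to S$ correspond to elements $\mu\in\pi^*$ by
$$\nu(\phi)=\mu(e^{tz}\phi):=\sum_{j<h}\mu(z^j\phi)\,t^j/j!.$$

On the Galois side, let $\theta$ be the operator $\alpha\varphi$ on $D$. Its eigenvalues are $1$ and $\kappa/p$. Choose a linear form $\lambda$ on $D$ with kernel $\theta(\Delta)$, and define a second form $u$ by
\begin{equation}\label{defu}
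p\,\lambda\circ\theta=\kappa\lambda+(1-\kappa)u.
\end{equation}
As $\theta(\Delta)\neq\Delta$, the forms $u$ and $\lambda$ are independent. As $(p\theta-\kappa)(\theta-1)=0$, we have $u\circ\theta=u$. We extend $\theta$, $u$ and $\lambda$ to $A_E=S\otimes D$ by $S$-linearity.

\begin{prop}\label{dualpi}
There is a $P$-equivariant isomorphism $\pi^*\to\HH$, $\mu\mapsto m$, such that for every disc $U$ of level $n$,
$$u\big(\theta^{-n}m(U)\big)=\mu(e^{tz}\one_U),\qquad\lambda\big(\theta^{-n}m(U)\big)=\mu(e^{tz}\phi_U).$$
\end{prop}

\begin{proof}
Let $m$ be any function from discs to $A_E$. Put $c(U)=\theta^{-n}m(U)$, and let $I=u\circ c$ and $J=\lambda\circ c$. Condition (H1) reads $c(U)=\sum_i\theta c(U_i)$, that is,
$$I(U)=\sum_iI(U_i)\qquad\text{and}\qquad J(U)=\sum_i\lambda(\theta c(U_i)).$$
Condition (H2) says that the $p$ terms of the last sum are equal. Together, (H2) and the last equality say that $J(U)=p\,\lambda(\theta c(U_i))$ for each $i$. By (\ref{defu}), $m$ is thus harmonic if and only if $(I,J)$ satisfies (\ref{rel}). This gives the bijection.

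Let $g=\mat1b0d$. Then $(g^{-1}f)(z)=\alpha^{\val(d)}f(gz)$ for $f\in\pi$, and $\phi_U(gz)=\phi_{g^{-1}U}(z)$. So replacing $\mu$ by $g\mu$ replaces $c(U)(t)$ by
$$\alpha^{\val(d)}e^{bt/d}\,c(g^{-1}U)(t/d).$$
Replacing $m$ by $gm$ has the same effect, because $g^{-1}U$ has level $n+\val(d)$ and $\varphi^{-1}=\alpha\theta^{-1}$ on $D$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Let $\mu\in\pi^*$ correspond to $m\in\HH$. The coordinates of $m(\Z)$ in a fixed basis of $A_E$ are the values of $\mu$ on the $z^j\one_{\Z}$ and the $z^j\phi_{\Z}$. These functions form a basis of the vector space spanned by $W_{\Z}$ and $W_{\Z^c}$. So the norm of $m(\Z)$, for the lattice $A$, lies between two fixed positive multiples of $\max(|\mu|_{\Z},|\mu|_{\Z^c})$. Apply this to $g\mu$ for all $g\in P$. Every ball is a $P$-translate of $\Z$ or of $\Z^c$, so $\HH^0$ corresponds to a module commensurable with $\{\mu\mid\|\mu\|_G\leq1\}$.

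By Prop.~\ref{glue} and~\ref{dualPi}, we obtain a $P$-equivariant injection $x\mapsto\mu_x$ of $\NN$ into $\Pi(V)^*$, whose image is commensurable with the unit ball. For $f\in\pi$, the function $x\mapsto\mu_x(f)$ is continuous on $\NN$, being a linear combination of coordinates of finitely many $m_x(U)$. For $f\in B(\alpha)$ it is a uniform limit of such functions, hence continuous too. As $\NN$ is compact, $x\mapsto\mu_x$ is a homeomorphism onto its image for the topology of pointwise convergence. We conclude by inverting $p$ and using Lem.~\ref{bounded}.
\end{proof}

\begin{rem}
The ordering of $\alpha$ and $\beta$ was used only through $\kappa\neq1$. If $\alpha\neq p\beta$, the same proof therefore applies to $B(\beta)/L(\beta)$.
\end{rem}

\subsection{Irreducibility and admissibility}
We now prove Cor.~\ref{maincor}, identifying $\NN_E$ with $\Pi(V)^*$.

\begin{prop}
The representation $\Pi(V)$ is non zero and unitary.
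\end{prop}

\begin{proof}
Since $\varphi(X^hN)\subset X^hN$, the sequence $(\varphi^n(y))_n$ lies in $\NN$ for every $y\in X^hN$. So $\NN\neq0$. The norm on $\Pi(V)$ dual to $\|\cdot\|_G$ is $G$-invariant and defines the topology.
\end{proof}

\begin{prop}
The only closed $P$-stable subspaces of $\Pi(V)$ are $0$ and $\Pi(V)$.
\end{prop}

\begin{proof}
Let $\MM\subset\NN$ be the annihilator of a closed $P$-stable subspace $\Pi'\neq\Pi(V)$. It is compact, $P$-stable and, by Hahn--Banach, non zero. The set $Y=\{x_0\mid x\in\MM\}$ is a $\Lambda$-submodule of $N$, stable under $\Gamma$ and the $\psi_i$. Since $g_0\MM=\MM$, every projection $x\mapsto x_n$ maps $\MM$ onto $Y$. So $Y\neq0$ and, by compactness, $\MM=\varprojlim_\psi Y$. We show that $Y_E=N_E$. Then $Y\supset p^sN$ for some $s$, whence $\MM\supset p^s\NN$ and $\Pi'=0$.

We have $Y\subset\varphi^*Y$, so the subspace $\EE Y$ of $D(V)$ is contained in the $\EE$-span of $\varphi(\EE Y)$. By dimension they are equal. Thus $\EE Y$ is a non zero sub-$(\varphi,\Gamma)$-module of $D(V)$, necessarily \'etale, and equals $D(V)$ because $V$ is irreducible. Hence $N/Y$ is a torsion $\Lambda$-module.

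The ideal $\{f\in\Lambda_E\mid fX^hN\subset Y_E\}$ is therefore non zero. It is stable under the $\psi_i$, since $\psi_i(f)y=\psi_i(f\varphi(y))$ and $\varphi$ preserves $X^hN$. It is generated by a distinguished polynomial $f$, and (\ref{expand}) shows that $\varphi(f)$ divides $f$. Comparing degrees gives $f=1$. So $X^hN_E\subset Y_E$.

Let $\bar Y$ be the image of $Y_E$ in $A_E$, an $S$-submodule. The formula $\bar y=\sum_i\res_i(y)$ gives $\bar Y\subset\varphi(\bar Y)$, so $\varphi(\bar Y)=\bar Y$ by dimension. Let $\delta\in\Delta$. By Prop.~\ref{local}, there is $y\in N_E$ with $\res(y)=(\varphi(\delta),-\varphi(\delta),0,\dots,0)$. Then $\bar y=0$, so $y\in Y_E$ and $\delta=\overline{\psi y}\in\bar Y$. Thus $\bar Y$ contains $\Delta+\varphi(\Delta)=D$. It follows that $\bar Y=A_E$ and $Y_E=N_E$.
\end{proof}

\begin{prop}
The representation $\Pi(V)$ is admissible.
\end{prop}

\begin{proof}
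Let $\MM$ be the unit ball of $\Pi(V)^*$ for $\|\cdot\|_G$. By the definition in \cite{ST}, we must show that it is finitely generated over $\OO[[K]]$. Rescaling the isomorphism, we may assume that $\MM\subset\NN$. Let $\MM'$ be the kernel of $x\mapsto x_0$ on $\MM$. By Prop.~\ref{glue} and~\ref{dualpi}, it consists of the $\mu\in\MM$ that vanish on $W_U$ and $W_{U^c}$ for all discs $U\subset\Z$. So it is stable under $K_0$.

The quotient $\MM/\MM'$ embeds in $N$. It is therefore a noetherian module over $\Lambda=\OO[[\mat1{\Z}01]]$, and a fortiori over $\OO[[K_0]]$. The element $\omega=w\tau$ normalizes $K_0$, so $\MM/\omega\MM'$ is also noetherian over $\OO[[K_0]]$. Every small ball lies in $\Z$ or in $\omega\Z=\Z^c$, so $\MM'\cap\omega\MM'=0$ by Lem.~\ref{dualB}. Hence $\MM$ embeds in $\MM/\MM'\oplus\MM/\omega\MM'$ and is finitely generated over $\OO[[K_0]]$.
\end{proof}

\end{document}
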